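\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Tr}{Tr}
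\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The anticyclotomic CM main conjecture at ramified primes]
{A short proof of the anticyclotomic main conjecture for CM elliptic curves at ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burungale, Kobayashi, Nakamura and Ota proved an integral signed main conjecture for the
anticyclotomic deformation of a CM elliptic curve at a prime ramified in the CM field. Their proof
depends on their local sign decomposition, which draws on the $p$-adic local Langlands
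correspondence. We give a short proof, without this input, of the main conjecture and of the
Rubin-type decomposition needed to state it.

The local Iwasawa cohomology is a quadratic space of rank two in which an elliptic unit is isotropic,
so it is the direct sum of two isotropic lines. Elliptic units of auxiliary twists identify these
lines with the signed submodules. The descent from the two-variable main conjecture is an application
of Cramer's rule. The argument treats inert and ramified primes together, and applies to every
conjugate symplectic self-dual Hecke character of infinity type $(1,0)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a short proof of the signed anticyclotomic main conjecture for CM elliptic curves at
ramified primes, which is the central theorem of Burungale, Kobayashi, Nakamura and Ota
\cite{BKNO2}. Its statement presupposes a decomposition of the local Iwasawa cohomology into two
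signed lines, and we prove that decomposition too. The local result is Theorem~\ref{thm:local}, and
the global results are Theorems~\ref{thm:E} and~\ref{thm:main}.

\subsection{Context}
At a prime $p$ that does not split in the CM field, both root numbers occur infinitely often among the
$p$-power order anticyclotomic twists of the Hecke character of a CM elliptic curve. For inert $p$,
Rubin \cite{Ru87} attached to the two signs two submodules of the local units, and conjectured that
they are complementary. Agboola and Howard \cite{AH} derived a signed main conjecture from his
conjecture. Burungale, Kobayashi and Ota \cite{BKO} proved Rubin's conjecture for $p\ge5$, using
Finis's theorem \cite{Fi} on $L$-values modulo $p$ and a construction of local points. The case $p=3$
is due to Yan and Zhu, and the case $p=2$ to Burungale and Kezuka (see \cite[\S1]{BKe}).

For ramified $p$, the decomposition was obtained in \cite{BKNO1} from a general theorem on symplectic
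self-dual families of rank two. The proof of that theorem is guided by Kato's local
$\varepsilon$-conjecture and uses the $p$-adic local Langlands correspondence. The main conjecture
was then formulated and proved in \cite{BKNO2}. That proof, the only one we know, combines the
decomposition with an Euler system argument over the anticyclotomic tower and with control theorems
which descend the two-variable main conjecture one module at a time.

\subsection{Main results}

\subsubsection{Set-up}
Let $K\subset\ov\Q\subset\C$ be an imaginary quadratic field with discriminant $d_K$ and quadratic
character $\omega$. Let $p$ be an odd prime that does not split in $K$, let $\fp$ be the prime above
it, and put $K_p=K\otimes\Q_p$. Fix an embedding $\ov\Q\hookrightarrow\ov\Q_p$.

We call a Hecke character $\varphi$ of $K$, of conductor $\ff$, \emph{self-dual} if it has infinity
type $(1,0)$ and $\varphi((n))=\omega(n)n$ for all positive integers $n$ prime to $d_K\ff$. The
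character of an elliptic curve over $\Q$ with CM by an order of $K$ is an example. Write
$\varepsilon(\varphi)$ for the sign of the functional equation of $L(\varphi,s)$, whose centre is
$s=1$, and $\varepsilon_q(\varphi)\in\{\pm1\}$ for the local root number of $\Ind_{K/\Q}\varphi$ at a
place $q$ of $\Q$.

Fix a self-dual $\varphi$. Let $\CO\subset\ov\Q_p$ be the integer ring of a finite extension of $\Q_p$
containing its values, and $\fm$ the maximal ideal. Let $T$ be the free $\CO$-module of rank one on
which the arithmetic Frobenius at $v\nmid p\ff$ acts by $\varphi(v)$. We also write $\varphi$ for this
character of $G_K$. Let $\Gamma$ be the Galois group of the anticyclotomic $\Z_p$-extension of $K$,
let $K_n$ be its $n$-th layer, and put $K_{n,p}=K_n\otimes\Q_p$. Put
\[
\Lambda=\CO[\![\Gamma]\!],\qquad W=T\otimes\Q_p/\Z_p,\qquad T^*=T^{\otimes-1}(1),\qquad
\bT=T^*\otimes_\CO\Lambda,
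\]
where $g\in G_K$ acts on the factor $\Lambda$ by the group-like element $[g]^{-1}$. Finally, put
\[
R=\begin{cases}\Lambda&\text{if }\rH^0(K_p,T^*/\fm T^*)=0,\\ \Lambda[1/p]&\text{otherwise.}\end{cases}
\]
The second case can occur only if $K_p\cong\Q_3(\sqrt{-3})$ (Lemma~\ref{lem:J}). The definitions in
the rest of this subsection are those of \cite{BKNO2}.

\subsubsection{Local result}
Let $\Xi$ be the group of finite order characters of $\Gamma$, and put
\[
\Xi^\pm=\{\chi\in\Xi\mid\varepsilon_p(\varphi\chi)=\pm1\},\qquad
\varepsilon=\varepsilon_\varphi=\varepsilon(\varphi)/\varepsilon_p(\varphi).
\]
Each $\chi\in\Xi$ gives a specialisation map $x\mapsto\chi(x)$ from
\[
\bH=\rH^1(K_p,\bT)=\varprojlim_n\rH^1(K_{n,p},T^*)\qquad\text{to}\qquad
\bH(\chi)=\rH^1(K_p,\bT\otimes_{\Lambda,\chi}\ov\Q_p).
\]
Let $\bH_\rf(\chi)\subset\bH(\chi)$ be the kernel of the dual exponential map. The signed submodules
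are
\[
\bH_\pm=\{x\in\bH\mid\chi(x)\in\bH_\rf(\chi)\text{ for all }\chi\in\Xi^\mp\}.
\]

\begin{thm}\label{thm:local}
The $R$-modules $\bH_\pm\otimes_\Lambda R$ are free of rank one, and $\bH\otimes_\Lambda R$ is their
direct sum.
\end{thm}

Fix bases $v_\pm$ of these modules. The elliptic unit class $z_\varphi$ of \S\ref{ss:units} localises
to a non-zero element of $\bH_\varepsilon\otimes R$ (Lemma~\ref{lem:isotropic}). The $p$-adic
$L$-function $\sL_p(\varphi)\in R$ is defined by
\begin{equation}\label{eq:Lp}
\loc_p(z_\varphi)=\sL_p(\varphi)\,v_\varepsilon .
\end{equation}

\subsubsection{Iwasawa main conjecture}
Let $\rH^1_\pm(K_{n,p},T^*)$ consist of the classes in $\rH^1(K_{n,p},T^*)$ having a $p$-power multiple
in the image of $\bH_\pm$. Let $\Sel_\pm(K_n,W)$ be the group of classes in $\rH^1(K_n,W)$ which are
orthogonal to $\rH^1_\pm(K_{n,p},T^*)$ under local duality and trivial at every place not above $p$.
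(At those places the Bloch--Kato condition for $W$ is zero.) Put
\[
X_\pm=\bigl(\varinjlim_n\Sel_\pm(K_n,W)\bigr)^\vee .
\]
The following is \cite[Thm.~1.7]{BKNO2}.

\begin{thm}\label{thm:E}
Let $\varphi$ be the Hecke character of an elliptic curve over $\Q$ with CM by an order of $K$, and
suppose that $p\ge5$ ramifies in $K$. Then $X_{-\varepsilon}$ is a torsion $\Lambda$-module, and
\[
\Ch_\Lambda(X_{-\varepsilon})=(\sL_p(\varphi))\quad\text{as ideals of }\Lambda .
\]
\end{thm}

We deduce it from a formula for all $\varphi$ and $p$ as in the set-up. For a prime $v\mid\ff$ with
$v\ne\fp$, let $\fc_v\subset\CO$ be the non-zero ideal generated by the elements $\varphi(g)-1$ for
$g\in G_{K_v}$. Let $\fc$ be the product of the $\fc_v$ over those $v$ that are not split over $\Q$.

\begin{thm}\label{thm:main}
The $\Lambda$-module $X_\varepsilon$ has rank one, $X_{-\varepsilon}$ is torsion, and
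\[
\fc\cdot\Ch_\Lambda(X_{-\varepsilon})\,R=\sL_p(\varphi)\,R .
\]
\end{thm}

\begin{remark}
Together with Corollaries~\ref{cor:compact} and~\ref{cor:integral}, this gives the general form
\cite[Thms.~5.5 and~5.6]{BKNO2} of Theorem~\ref{thm:E}, without the assumption there that $p$ is prime
to the class number. The factor $\fc$ is trivial under the hypotheses made there for the integral
statement. It comes from bad primes that split completely in the tower, like the Tamagawa terms in
\cite{PW}.
\end{remark}

\subsection{About the proofs}
We use three substantial published theorems, each of which is also an input to \cite{BKNO2}: the
non-vanishing theorem of Rohrlich and Jia (Theorem~\ref{thm:Ro}), the explicit reciprocity law for
elliptic units (Theorem~\ref{thm:ERL}), and the two-variable main conjecture of Rubin and of
Johnson-Leung and Kings (Theorem~\ref{thm:two}). None of them involves signed conditions. Otherwise we
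need only standard Galois cohomology and two classical formulas for root numbers. No result of
\cite{BKO}, \cite{BKNO1} or \cite{BKNO2} is used.

\subsubsection{Local result}
Local duality gives $\bH\otimes R$ a perfect symmetric pairing. Since $2$ is invertible, one non-zero
isotropic vector is enough to split it into two isotropic lines over $R$, however divisible that
vector may be. The elliptic unit is such a vector. Each $\bH_\rf(\chi)$ is a specialisation of one of
the two lines, and we must show that the root number of $\varphi\chi$ decides which. For a given
$\chi$, we twist $\varphi$ by a character that is trivial on $G_{K_p}$ and makes the $L$-value at
$\chi$ non-zero. The elliptic unit of the twist then separates $\chi$ from almost all characters of
the opposite sign, and this suffices.

The symmetric pairing, and the remark that it has no Lagrangian or exactly two, are from
\cite[\S1.2]{BKNO1}. The comparison of Lagrangians with root numbers goes back to Mazur and Rubin
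\cite{MR}. The sign of the elliptic unit was found by Rubin \cite{Ru87}, and auxiliary global
characters with a prescribed component at $p$ are used in \cite{Ru87,BKO}. What appears to be new is
the combination: once the quadratic form is taken into account, non-vanishing in characteristic zero
replaces both non-vanishing modulo $p$ and the construction of local points.

\subsubsection{Global results}
After localisation, the global cohomology is the kernel and cokernel of an $r\times(r+1)$ matrix. The
two-variable main conjecture says that the elliptic unit is a unit times the vector of maximal minors,
and this equation can be specialised. This is a matrix form of Kato's descent by determinants
\cite{K93}, which Burungale and Flach \cite{BF} applied to the same main conjecture to obtain Birch and
Swinnerton-Dyer formulas. It makes the control theorems and the further Euler system argument
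unnecessary. The final step is Poitou--Tate duality, as in \cite{AH,BKNO2}.

\subsection{Vistas}
Our local argument needs an odd prime and a supply of global classes. It does not reach the prime $2$
treated in \cite{BKe}, or the arbitrary families of rank two treated in \cite{BKNO1}. One may ask
whether Beilinson--Kato classes can play the role of elliptic units for such families.

\subsection{Plan}
Section~\ref{s:prelim} deals with root numbers and elliptic units, and Section~\ref{s:local} proves
Theorem~\ref{thm:local}. Section~\ref{s:descent} carries out the descent. Section~\ref{s:main} proves
Theorems~\ref{thm:main} and~\ref{thm:E}.

\subsection*{Conventions}
Pontryagin duals carry the contragredient action of $\Gamma$. Let $S$ be the set of primes dividing
$p\ff$, and $G_S$ the Galois group of the maximal extension of $K$ unramified outside $S$. We often use
that a non-zero element of $\Lambda[1/p]$ vanishes at only finitely many $\chi\in\Xi$.

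Let $G$ be $G_{K_p}$ or $G_S$, let $A$ be a power series ring over $\CO$, and let $N$ be a free
$A$-module of rank one with a continuous action of $G$. There is a complex of finite free $A$-modules
\begin{equation}\label{eq:complex}
C=[C^0\to C^1\to C^2]
\end{equation}
such that $C\otimes_AB$ computes $\rH^*(G,N\otimes_AB)$, functorially in the module-finite
$A$-algebra $B$ \cite[Prop.~1.6.5]{FK}. Its Euler characteristic is $-2$ for $G_{K_p}$ and $-1$ for
$G_S$, by Tate's formulas \cite[(7.3.1), (8.7.4)]{NSW}.

\section{Epsilon constants and elliptic units}\label{s:prelim}

This section prepares the global classes used in Section~\ref{s:local}. The two facts needed there are
Corollary~\ref{cor:nonzero} and Theorem~\ref{thm:ERL}.

\subsection{Anticyclotomic variation of root numbers}
Let $\ell$ be an odd prime that does not split in $K$, possibly equal to $p$. Let $\Gamma_\ell$ be the
Galois group of the anticyclotomic $\Z_\ell$-extension, and $\Xi_\ell$ its group of finite order
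characters. These have odd order and are trivial on the ideles of $\Q$, so twisting by them preserves
self-duality. By class field theory (cf.~\cite{Br}), the inertia group at $\ell$ is open in
$\Gamma_\ell$, every prime $v\nmid\ell$ is unramified, and
\begin{equation}\label{eq:dec}
v\nmid\ell\text{ has trivial decomposition group in }\Gamma_\ell\iff v\text{ is not split over }\Q .
\end{equation}

\begin{lem}\label{lem:signs}\leavevmode
\begin{enumerate}
\item The ratio $\varepsilon(\varphi\nu)/\varepsilon_\ell(\varphi\nu)$ does not depend on
$\nu\in\Xi_\ell$.
\item Each of the signs $\pm1$ equals $\varepsilon_\ell(\varphi\nu)$ for infinitely many
$\nu\in\Xi_\ell$.
\end{enumerate}
In particular, $\Xi^+$ and $\Xi^-$ are infinite, and
$\Xi^{\pm\varepsilon}=\{\chi\in\Xi\mid\varepsilon(\varphi\chi)=\pm1\}$.
\end{lem}

\begin{proof}
We normalise the local components of $\varphi$ to be unitary.

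(1) The ratio is the product of the $\varepsilon_q(\varphi\nu)$ over the places $q\ne\ell$. If $q$ is
infinite or non-split, then $\nu$ is trivial at $q$. If $q=v\bar v$ splits, the induced representation
is the sum of $\varphi_v\nu_v$ and its inverse. Its root number is
$\varphi_v\nu_v(-1)=\varphi_v(-1)$, since $\nu$ has odd order.

(2) The computation is a familiar one (cf.~\cite{Tu,Pr}). Write $F=K\otimes\Q_\ell=\Q_\ell(\delta)$
with $\Tr\delta=0$. Let $e=e_0\circ\Tr$, where $e_0$ is an additive character of $\Q_\ell$ with kernel
$\Z_\ell$. By inductivity, $\varepsilon_\ell(\varphi\nu)$ is a constant multiple of the root number
$\varepsilon(\varphi_\ell\nu_\ell,e)$. We use two formulas for unitary characters $\alpha,\beta$ of
$F^\times$.
\begin{itemize}
\item If the conductor $\fn$ of $\alpha$ is sufficiently small in terms of $\beta$, and
$\alpha(1+x)=e(cx)$ whenever $x^2\in\fn$, then
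$\varepsilon(\alpha\beta,e)=\beta(c)^{-1}\varepsilon(\alpha,e)$ \cite[Lemme~4.16]{De}.
\item If $\alpha$ is trivial on $\Q_\ell^\times$, then $\varepsilon(\alpha,e)=\alpha(\delta)$
\cite[Thm.~3]{FQ}.
\end{itemize}
The logarithm identifies $U=(1+\ell\CO_F)/(1+\ell\Z_\ell)$ with
$\ell\CO_F/\ell\Z_\ell\cong\Z_\ell$. The reciprocity map $U\to\Gamma_\ell$ has open image, so it is
injective. Hence for $y\in\Q_\ell^\times$ the character $u\mapsto e(y\delta\log u)$ of $U$ extends to
some $\nu\in\Xi_\ell$.

Take $|y|$ large. Then $\nu_\ell$ has conductor $\fn=(y\delta\mathfrak d)^{-1}\subset\ell^2\CO_F$,
where $\mathfrak d$ is the different. If $x^2\in\fn$, then $x\in\ell\CO_F$ and
$\log(1+x)\equiv x\bmod\fn$. So the first formula applies with $c=y\delta$. The second gives
$\varepsilon(\nu_\ell,e)=\nu_\ell(\delta)=1$, because $\delta^2\in\Q_\ell^\times$ and $\nu$ has odd
order. Thus
\[
\varepsilon(\varphi_\ell\nu_\ell,e)=\varphi_\ell(y\delta)^{-1}=\omega_\ell(y)\,\varphi_\ell(\delta)^{-1}.
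\]
The non-trivial quadratic character $\omega_\ell$ takes both values on elements of arbitrarily large
absolute value, which proves (2).
\end{proof}

\begin{thm}[Rohrlich \cite{Ro}, Jia \cite{J}]\label{thm:Ro}
For any self-dual $\varphi$, we have $L(\varphi\nu,1)\ne0$ for all but finitely many $\nu\in\Xi_\ell$
with $\varepsilon(\varphi\nu)=1$.
\end{thm}

Rohrlich treats ring class twists of the characters of CM elliptic curves over $\Q$, which is enough
for Theorem~\ref{thm:E}. Jia treats the general case. With Lemma~\ref{lem:signs} we obtain the
following.

\begin{cor}\label{cor:nonzero}
For any self-dual $\varphi$ and any odd prime $\ell$ that does not split in $K$, there is a character
$\nu\in\Xi_\ell$ with $L(\varphi\nu,1)\ne0$.
\end{cor}

\subsection{The deformation}
Let $\kappa$ be the $p$-adic cyclotomic character, so that $G_K$ acts on $\bT$ by
$\rho(g)=\kappa(g)\varphi(g)^{-1}[g]^{-1}$. Let $\Ver$ be the transfer from $G_\Q$ to
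$G_K^{\rm ab}$. Self-duality means that $\varphi\circ\Ver=\omega\kappa$, and the image of $\Ver$ in
$\Gamma$ is trivial. Hence
\begin{equation}\label{eq:ver}
\rho\circ\Ver=\omega\kappa,\qquad\text{and in particular}\qquad\rho\rho^c=\kappa\text{ on }G_K,
\end{equation}
where $\rho^c$ is the conjugate of $\rho$ under $\Gal(K/\Q)$. For $v\in S$, let $J_v\subset\Lambda$ be
the ideal generated by the elements $\varphi(g)[g]-1$ for $g\in G_{K_v}$. By local duality,
\begin{equation}\label{eq:H2}
\rH^2(K_v,\bT)\cong\bT(-1)_{G_{K_v}}\cong\Lambda/J_v .
\end{equation}

\begin{lem}\label{lem:J}\leavevmode
\begin{enumerate}
\item The ideal $J_\fp$ is generated by the elements $\rho(g)-1$ for $g\in G_{K_p}$. It has finite
index in $\Lambda$, and $J_\fp R=R$. If $K_p\not\cong\Q_3(\sqrt{-3})$, then $R=\Lambda$.
\item Let $v\in S\setminus\{\fp\}$. If $v$ is split over $\Q$, then $J_v$ has finite index in
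$\Lambda$. Otherwise $J_v=\fc_v\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
If $G_{K_v}$ has non-trivial image in $\Gamma$, then $J_v\not\subset\fm\Lambda$. In that case $J_v$ has
finite index as soon as it contains a non-zero constant.

(1) By \eqref{eq:ver} we have $\varphi(g)[g]=\rho^c(g)$. This gives the first assertion, since $p$ does
not split. So $J_\fp=\Lambda$ if and only if $\rH^0(K_p,T^*/\fm T^*)=0$. Again by \eqref{eq:ver},
$J_\fp$ contains the constants $\omega\kappa(\sigma)-1$ for $\sigma\in G_{\Q_p}$. They are not all zero,
so $J_\fp$ has finite index and $J_\fp R=R$. One of them is a unit unless $\omega\equiv\kappa\bmod p$ on
$G_{\Q_p}$, that is, unless $K_p\cong\Q_3(\sqrt{-3})$.

(2) As $\varphi$ is ramified at $v$, the inertia group provides a non-zero constant in $J_v$. Now apply
\eqref{eq:dec}.
\end{proof}

\subsection{Elliptic units}\label{ss:units}
Let $\Lambda_2$ be the Iwasawa algebra over $\CO$ of the $\Z_p^2$-extension of $K$, and define
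$\bT_2=T^*\otimes\Lambda_2$ in the same way as $\bT$. For an ideal $\fa$ prime to $6p\ff$, take the
norm-compatible elliptic units $({}_\fa z_{p^n\ff})_n$ of \cite[\S15.5]{K} in the ray class fields
$K(p^n\ff)$. Twisting by a fixed basis of $T^{\otimes-1}$ and corestricting gives a class
${}_\fa z\in\rH^1(G_S,\bT_2)$. The relation \cite[(15.4.4)]{K} becomes
\begin{equation}\label{eq:ab}
\theta_\fa\cdot{}_\fb z=\theta_\fb\cdot{}_\fa z,\qquad
\theta_\fa=\mathrm N\fa-\varphi(\fa)[\sigma_\fa]\in\Lambda_2,
\end{equation}
where $\sigma_\fa$ is the Artin symbol.

We fix $\fa$ such that the image of $\theta_\fa$ in $R$ is a unit. This image is a unit multiple of
$\rho(\sigma_\fa)-1$. If $R=\Lambda$, then $\rho$ is residually non-trivial, and $\fa$ exists by the
Chebotarev theorem. Otherwise take $\fa=(n)$ with $n>1$ prime to $6pd_K\ff$, for which the image is
$n^2-\omega(n)n$. Define
\[
z_\varphi=\theta_\fa^{-1}\cdot(\text{image of }{}_\fa z)\in\rH^1(G_S,\bT)\otimes_\Lambda R .
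\]
By \eqref{eq:ab} it does not depend on $\fa$. It is the class $z^{t,\rm ac}_{p^\infty\ff}$ of
\cite{BKNO2}.\footnote{The normalising factor is printed with $\varphi^{-1}(\fa)$ in
\cite[\S3.3]{BKNO2}. With our conventions, $\varphi(\fa)$ is the value that gives the independence of
$\fa$ required there.}

\begin{thm}[explicit reciprocity law {\cite[Prop.~15.9]{K}}]\label{thm:ERL}
For $\chi\in\Xi$, the class $\chi(\loc_pz_\varphi)$ lies in $\bH_\rf(\chi)$ if and only if
$L(\varphi\chi,1)=0$.
\end{thm}

In more detail, $\chi(z_\varphi)$ is the twisted elliptic unit over $K$ attached to the Hecke character
$\varphi\chi$. Kato's formula expresses its dual exponential as $L_{p\ff}(\ov{\varphi\chi},1)$ divided
by a period. The omitted Euler factors do not vanish, since $|\varphi\chi(v)|=\mathrm Nv^{1/2}$ at
unramified primes $v$.

\section{The Rubin-type decomposition}\label{s:local}

In this section we prove Theorem~\ref{thm:local}. Write $\bH_R=\bH\otimes_\Lambda R$. The ring $R$ is an
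integrally closed domain in which $2$ is invertible. It is local or principal, so its finitely
generated projective modules are free.

\subsection{The quadratic space}

\begin{prop}\label{prop:pairing}
The $R$-module $\bH_R$ is free of rank two and carries a perfect symmetric pairing $(\ ,\ )$. For
$\chi\in\Xi$ we have $\bH_R\otimes_{R,\chi}\ov\Q_p=\bH(\chi)$, and $\bH_\rf(\chi)$ is an isotropic line
in this plane.
\end{prop}

\begin{proof}
Let $k$ be the residue field of a maximal ideal of $R$. It is finite or $p$-adic. By
Lemma~\ref{lem:J}(1) and \eqref{eq:H2}, $\rH^i(K_p,\bT\otimes k)=0$ for $i=0,2$. So over $R$ the first
map in \eqref{eq:complex} is split injective and the second is surjective. Thus $\bH_R$ is free of rank
two and commutes with base change.

By \eqref{eq:ver}, the determinant of $\Ind_{K_p/\Q_p}\bT$ is $\omega\cdot(\rho\circ\Ver)=\kappa$. So
this representation has a perfect alternating pairing into $\Lambda(1)$. Shapiro's lemma and the cup
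product give a pairing $\bH\times\bH\to\rH^2(\Q_p,\Lambda(1))=\Lambda$. It is symmetric because the cup
product of classes of degree one is anticommutative. By local duality it is perfect over every $k$ as
above, and hence over $R$.

The specialisation of $\Ind_{K_p/\Q_p}\bT$ at $\chi$ is potentially crystalline and pure of weight
$-1$. So $1$ is not an eigenvalue of its crystalline Frobenius, and the Bloch--Kato subgroups
$\rH^1_e$, $\rH^1_\rf$, $\rH^1_g$ coincide. Therefore $\bH_\rf(\chi)=\rH^1_g$ is its own orthogonal
complement \cite[Prop.~3.8, Cor.~3.8.4]{BK}.
\end{proof}

\begin{lem}\label{lem:isotropic}
The class $x=\loc_p(z_\varphi)$ is non-zero, lies in $\bH_\varepsilon\otimes R$, and satisfies
$(x,x)=0$.
\end{lem}

\begin{proof}
It is non-zero by Theorem~\ref{thm:ERL} and Corollary~\ref{cor:nonzero} with $\ell=p$. For
$\chi\in\Xi^{-\varepsilon}$, the functional equation gives $L(\varphi\chi,1)=0$, so
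$\chi(x)\in\bH_\rf(\chi)$. This is the second assertion. It also shows that $(x,x)\in R$ vanishes on
the infinite set $\Xi^{-\varepsilon}$, and so is zero.
\end{proof}

\begin{lem}\label{lem:hyperbolic}
The module $\bH_R$ has a basis $e_1,e_2$ of isotropic vectors. If an $R$-algebra $B$ is a domain, then
every isotropic vector of $\bH_R\otimes_RB$ lies in $Be_1$ or in $Be_2$.
\end{lem}

\begin{proof}
In any basis, write $(y,y)=ay_1^2+2by_1y_2+cy_2^2$. The discriminant $b^2-ac$ is a unit. By
Lemma~\ref{lem:isotropic} the form has a non-trivial zero, so $b^2-ac=d^2$ for some $d$ in the fraction
field. As $R$ is integrally closed, $d\in R^\times$. The matrix
\[
w=d^{-1}\begin{pmatrix}b&c\\-a&-b\end{pmatrix}
\qquad\text{satisfies}\qquad w^2=1,\quad\Tr w=0,\quad(y,y)=d\cdot\det(wy,y).
\]
Its two eigenspaces are therefore complementary, free of rank one and isotropic. Let $e_1,e_2$ generate
them. In this basis the form is $2(e_1,e_2)y_1y_2$, and $2(e_1,e_2)$ is a unit. This gives the last
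assertion.
\end{proof}

\subsection{The isotropic lines and the signs}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Proposition~\ref{prop:pairing} and Lemma~\ref{lem:hyperbolic}, for each $\chi\in\Xi$ there is a
unique $i(\chi)\in\{1,2\}$ such that $\chi(e_{i(\chi)})$ spans $\bH_\rf(\chi)$. We claim that for either
sign $s$ and every $\chi_0\in\Xi^s$,
\begin{equation}\label{eq:claim}
i(\chi)\ne i(\chi_0)\quad\text{for all but finitely many }\chi\in\Xi^{-s}.
\end{equation}

Choose an odd prime $\ell\ne p$ that is inert in $K$. Corollary~\ref{cor:nonzero}, applied to
$\varphi\chi_0$, gives $\nu\in\Xi_\ell$ with $L(\varphi\chi_0\nu,1)\ne0$. Put $\varphi'=\varphi\nu$, and
let $R'$ be obtained from $R$ by enlarging $\CO$ to contain the values of $\nu$. By \eqref{eq:dec},
$\nu$ is trivial on $G_{K_p}$. Hence $\varphi'$ has the same sets $\Xi^\pm$ as $\varphi$, its local
cohomology is $\bH_R\otimes_RR'$, and it has the same lines $\bH_\rf(\chi)$. Since
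$L(\varphi'\chi_0,1)\ne0$, we have $\varepsilon(\varphi'\chi_0)=1$, and so $\varepsilon_{\varphi'}=s$ by
Lemma~\ref{lem:signs}.

Let $x'=\loc_p(z_{\varphi'})$. By Theorem~\ref{thm:ERL} and Lemma~\ref{lem:isotropic} for $\varphi'$,
\[
\chi_0(x')\notin\bH_\rf(\chi_0),\qquad
\chi(x')\in\bH_\rf(\chi)\ \text{ for all }\chi\in\Xi^{-s},\qquad (x',x')=0 .
\]
The third property gives $x'=fe_j$ with $f\in R'$ and $j\in\{1,2\}$. The first gives $f\ne0$ and
$i(\chi_0)\ne j$. The second gives $i(\chi)=j$ for every $\chi\in\Xi^{-s}$ with $\chi(f)\ne0$. This
proves \eqref{eq:claim}.

Now let $\chi_0,\chi_1\in\Xi^s$. As $\Xi^{-s}$ is infinite, \eqref{eq:claim} provides
$\chi\in\Xi^{-s}$ such that $i(\chi)$ differs from both $i(\chi_0)$ and $i(\chi_1)$. So
$i(\chi_0)=i(\chi_1)$. Thus $i$ is constant on each of $\Xi^+$ and $\Xi^-$, and by \eqref{eq:claim} the
two values differ. Rename $e_1,e_2$ as $v_+,v_-$ in such a way that $\chi(v_\pm)$ spans $\bH_\rf(\chi)$
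for all $\chi\in\Xi^\mp$.

An element $a_+v_++a_-v_-$ of $\bH_R$ lies in $\bH_\pm\otimes R$ if and only if $a_\mp$ vanishes on the
infinite set $\Xi^\mp$, that is, if and only if $a_\mp=0$. Hence $\bH_\pm\otimes R=Rv_\pm$.
\end{proof}

\section{Elliptic unit main conjectures}\label{s:descent}

Here we pass from two variables to the anticyclotomic line. The result is
Proposition~\ref{prop:descent}.

\subsection{The two-variable main conjecture}
Let $Z\subset\rH^1(G_S,\bT_2)$ be the $\Lambda_2$-submodule generated by all the classes ${}_\fb z$.

\begin{thm}[Rubin \cite{Ru91}, Johnson-Leung and Kings {\cite[Thm.~5.2]{JLK}}]\label{thm:two}
The $\Lambda_2$-modules $\rH^1(G_S,\bT_2)/Z$ and $\rH^2(G_S,\bT_2)$ are torsion and have the same
characteristic ideal.
\end{thm}

\begin{remark}
The theorem of \cite{JLK} is integral and holds for every prime. It is stated for a character $\eta$ of
finite order in place of $\varphi$, and the form above follows by twisting. Indeed, a splitting of
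$\Gal(K(p^\infty\ff)/K)$ as the product of a finite group and $\Z_p^2$ gives $\varphi=\eta\xi$, where
$\xi$ factors through the $\Z_p^2$-extension. The conductors of $\eta$ and $\varphi$ agree away from
$p$, and twisting by $\xi$ transports the modules and classes by an automorphism of $\Lambda_2$. It is
immaterial whether cohomology is taken over $\CO_K[1/p]$ or over $\CO_K[1/p\ff]$. The local terms at
$v\in S\setminus\{\fp\}$ are pseudo-null, because $\varphi$ is ramified at $v$ and $v$ does not split
completely in the $\Z_p^2$-extension.
\end{remark}

\subsection{Anticyclotomic descent}
For an $r\times(r+1)$ matrix $M$, let $\Delta(M)$ be the vector whose $j$-th entry is $(-1)^j$ times the
minor obtained by deleting the $j$-th column.

\begin{lem}\label{lem:minors}
Let $A$ be a Noetherian factorial domain and $M:A^{r+1}\to A^r$ a linear map. Then $\coker M$ is torsion
if and only if $\Delta(M)\ne0$. In that case $\ker M$ is free of rank one, and for $0\ne y\in\ker M$,
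\[
\Ch_A(\ker M/Ay)=\Ch_A(\coker M)\iff y\in A^\times\Delta(M).
\]
\end{lem}

\begin{proof}
Both conditions in the first assertion say that $M$ has rank $r$. Assume this, and let $g$ be the
greatest common divisor of the maximal minors. Cramer's rule gives $M\Delta(M)=0$, so $\ker M$ is free
on $\Delta(M)/g$. The theory of elementary divisors at each height one prime gives
$\Ch_A(\coker M)=(g)$. If $y=h\Delta(M)/g$, both sides of the equivalence say that $(h)=(g)$.
\end{proof}

Put $\sS=\rH^1(G_S,\bT)$.

\begin{prop}\label{prop:descent}
Let $\fq$ be a height one prime of $\Lambda$ with $\fq R\ne R$. Then $\sS_\fq$ is free of rank one over
$\Lambda_\fq$, and
\[
\length(\sS_\fq/\Lambda_\fq z_\varphi)=\length\rH^2(G_S,\bT)_\fq<\infty .
\]
\end{prop}

\begin{proof}
Let $A$ be the localisation of $\Lambda_2$ at the inverse image of $\fq$. It is a regular local ring
with quotient $A\otimes_{\Lambda_2}\Lambda=\Lambda_\fq$. Let $C$ be the complex \eqref{eq:complex} for
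$G_S$ and $\bT_2$. By Lemma~\ref{lem:J}(1) we have $J_\fp\not\subset\fq$, so
$\rH^0(G_S,\bT/\fq\bT)=0$. Hence $C^0\to C^1$ is injective over the residue field of $A$, and split
injective over $A$. Cancelling $C^0$, we may replace $C\otimes A$ by a complex
\[
M:A^{r+1}\longrightarrow A^r
\]
in degrees $1$ and $2$. Its reduction $\ov M$ over $\Lambda_\fq$ has kernel $\sS_\fq$ and cokernel
$\rH^2(G_S,\bT)_\fq$.

Since $\theta_\fa\in A^\times$, the class ${}_\fa z$ generates $Z\otimes A$ by \eqref{eq:ab}.
Theorem~\ref{thm:two} and Lemma~\ref{lem:minors} give ${}_\fa z\in A^\times\Delta(M)$. Reducing this
relation, we obtain
\[
z_\varphi\in\Lambda_\fq^\times\,\Delta(\ov M).
\]
The class $z_\varphi$ is non-zero in $\sS_\fq$, because $\loc_p(z_\varphi)$ is a non-zero element of
the free module $\bH_R$. So $\Delta(\ov M)\ne0$, and Lemma~\ref{lem:minors} over $\Lambda_\fq$ gives
the proposition.
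\end{proof}

We also record the consequence for the compact signed Selmer groups
$\sS_\pm=\{x\in\sS\mid\loc_p(x)\in\bH_\pm\}$.

\begin{cor}\label{cor:compact}
The module $\sS$ is torsion-free of rank one, $\sS_\varepsilon=\sS$, and $\sS_{-\varepsilon}=0$.
\end{cor}

\begin{proof}
For a prime element $f\in\Lambda$, the $f$-torsion of $\sS$ is a quotient of $\rH^0(G_S,\bT/f\bT)$,
which vanishes as $J_\fp\not\subset(f)$. The rank is one by Proposition~\ref{prop:descent}. So for
$0\ne x\in\sS$ there are non-zero $a,b\in R$ with $ax=bz_\varphi$. By \eqref{eq:Lp} and
Theorem~\ref{thm:local}, the image of $x$ in $\bH_R$ is a non-zero multiple of $v_\varepsilon$. Thus
$x\in\sS_\varepsilon$ and $x\notin\sS_{-\varepsilon}$.
\end{proof}

\section{The signed main conjecture}\label{s:main}

This section deduces Theorems~\ref{thm:main} and~\ref{thm:E} from Theorem~\ref{thm:local} and
Proposition~\ref{prop:descent}.

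\subsection{Global duality}

\begin{lem}\label{lem:PT}
There is an exact sequence of finitely generated $\Lambda$-modules
\[
\sS\xrightarrow{\ \loc_p\ }\bH/\bH_\pm\longrightarrow X_\pm\longrightarrow\rH^2(G_S,\bT)
\longrightarrow\bigoplus_{v\in S}\Lambda/J_v ,
\]
in which the last map has finite cokernel.
\end{lem}

\begin{proof}
For $v\notin S$, the number $\varphi(v)$ is not a root of unity, so unramified classes with values in
$W$ are trivial at the places above $v$. Hence $\Sel_\pm(K_n,W)$ is cut out of $\rH^1(G_{S,n},W)$ by
its conditions above $S$, where $G_{S,n}\subset G_S$ is the subgroup fixing $K_n$. The annihilators of
these conditions are $\rH^1_\pm(K_{n,p},T^*)$ at $p$ and the whole local cohomology of $T^*$ at the
other places. Dividing by them in the Poitou--Tate sequence \cite[(8.6.10)]{NSW} gives
\begin{multline*}
\rH^1(G_{S,n},T^*)\to\frac{\rH^1(K_{n,p},T^*)}{\rH^1_\pm(K_{n,p},T^*)}\to\Sel_\pm(K_n,W)^\vee
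\to\rH^2(G_{S,n},T^*)\\
\to\bigoplus_{v\in S}\rH^2(K_n\otimes_KK_v,T^*)\to\rH^0(K_n,W)^\vee\to0 .
\end{multline*}
All terms are compact, so the inverse limit over $n$ is exact.

The limit of the groups $\rH^1_\pm(K_{n,p},T^*)$ contains $\bH_\pm$. Conversely, let $x$ belong to this
limit, and let $\chi\in\Xi^\mp$. Specialisation at $\chi$ factors through a finite layer, so a
$p$-power multiple of $\chi(x)$ lies in $\chi(\bH_\pm)\subset\bH_\rf(\chi)$. Hence $x\in\bH_\pm$. This
identifies the limit of the second term. The limit of the fifth is given by \eqref{eq:H2}. The limit of
the last term is a quotient of $\rH^2(K_p,\bT)$, which is finite by Lemma~\ref{lem:J}(1).
\end{proof}

\subsection{The main conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\fq$ be a height one prime of $\Lambda$ with $\fq R\ne R$, and localise Lemma~\ref{lem:PT} at
$\fq$. By Theorem~\ref{thm:local}, $(\bH/\bH_\pm)_\fq$ is free on $v_\mp$.

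For the sign $\varepsilon$, the first map is zero by Corollary~\ref{cor:compact}. Since
$\rH^2(G_S,\bT)_\fq$ has finite length, $X_\varepsilon$ has rank one.

For the sign $-\varepsilon$, the first map sends $z_\varphi$ to $\sL_p(\varphi)v_\varepsilon\ne0$. It is
injective because $\sS_\fq$ is free of rank one. Using Lemma~\ref{lem:J}, we obtain an exact sequence
\[
0\to\frac{\sS_\fq}{\Lambda_\fq z_\varphi}\to\frac{\Lambda_\fq}{(\sL_p(\varphi))}\to(X_{-\varepsilon})_\fq
\to\rH^2(G_S,\bT)_\fq\to\bigoplus_v\Lambda_\fq/\fc_v\Lambda_\fq\to0,
\]
where $v$ runs over the primes of $S\setminus\{\fp\}$ that are not split over $\Q$. The first and fourth
modules have the same finite length by Proposition~\ref{prop:descent}. Therefore $X_{-\varepsilon}$ is
torsion, and
\[
\length(X_{-\varepsilon})_\fq+\ord_\fq(\fc)=\ord_\fq(\sL_p(\varphi)).
\]
The ideals $\fq R$ are all the height one primes of the factorial ring $R$, so the theorem follows.
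\end{proof}

The hypotheses of the next statement are implied by those of \cite[Thm.~5.6(2)]{BKNO2}.

\begin{cor}\label{cor:integral}
Suppose that the Hilbert class field of $K$ contains no primitive $p$-th root of unity. Suppose also
that, for some abelian extension $H/K$ of degree prime to $p$, the character
$\varphi\circ\mathrm N_{H/K}$ is that of an elliptic curve over $H$ with CM by an order of $K$. Then
$R=\Lambda$ and $\Ch_\Lambda(X_{-\varepsilon})=(\sL_p(\varphi))$.
\end{cor}

\begin{proof}
If $3$ ramifies in $K$, then $\sqrt{-3}$ lies in the genus field of $K$. So the first hypothesis
excludes $K_p\cong\Q_3(\sqrt{-3})$, and $R=\Lambda$ by Lemma~\ref{lem:J}(1).

Let $v\in S\setminus\{\fp\}$, with inertia group $I_v$. At places not above $p$, the character of a CM
elliptic curve takes values in $\CO_K^\times$ on inertia. So the non-trivial group $\varphi(I_v)$ has
order dividing $[H:K]\cdot|\CO_K^\times|$, which is prime to $p$. It therefore contains an element not
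congruent to $1$ modulo $\fm$, and $\fc_v=\CO$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
The module $X_{-\varepsilon}$ is torsion by Theorem~\ref{thm:main}. The field $K$ has class number one
and $p\ge5$, so Corollary~\ref{cor:integral} applies with $H=K$.
\end{proof}

\end{document}
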